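\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.3em,itemsep=2pt,topsep=4pt}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^2}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\En}{\mathcal E}
\newcommand{\Res}{\mathcal R}
\newcommand{\St}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\title[Landau--Lifshitz travelling waves by minimisation]
{Travelling waves for the easy-plane Landau--Lifshitz equation
by direct minimisation}
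\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Juneman, Li and Wei proved that the easy-plane Landau--Lifshitz equation
on $\R^d$, $d\ge2$, has a nonconstant finite-energy travelling wave at
each speed $c\in(0,1)$. We give a short proof by direct minimisation.
In the plane the wave is found as a brake orbit in the transverse
variable, with no regularisation, minimax argument or Morse-index
estimate. In higher dimensions it is found as a weak limit of rotations
of one explicit map with a mirror symmetry.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The equation and the travelling-wave problem}

A magnetisation $m:\R^d\times\R\to\Sph$ with easy-plane anisotropy
obeys the Landau--Lifshitz equation
$\partial_tm+m\times(\Delta m-m_3e_3)=0$. It has the form
$m=u(x_1-ct,x_2,\ldots,x_d)$ when the profile $u$ satisfies
\begin{equation}\label{eq:main}
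\Delta u+\bigl(|\nabla u|^2+u_3^2\bigr)u-u_3e_3+c\,u\times\partial_1u=0.
\end{equation}
The profiles of interest have finite energy
\[
E(u)=\frac12\int_{\R^d}\bigl(|\nabla u|^2+u_3^2\bigr)\dd x.
\]
In these units the speed of sound is one. Our purpose is to give a
simpler proof of the following theorem of Juneman, Li and
Wei~\cite{JLW}.

\begin{theorem}[Existence at all subsonic speeds]\label{thm:main}
Let $d\ge2$ and $0<c<1$. Then \eqref{eq:main} has a nonconstant
distributional solution $u\in H^1_\loc(\R^d;\Sph)$ with $E(u)<\infty$.
If $d=2$, the solution is smooth. If $d\ge3$, it can be chosen with
arbitrarily small energy.
\end{theorem}

\subsection{Previous results}

Papanicolaou and Spathis~\cite{PS} found these waves numerically in
dimensions two and three. Lin and Wei~\cite{LW} constructed them for
small $c$, and de Laire~\cite{dL} studied their regularity, decay and
minimal energy. For the related Gross--Pitaevskii equation, the full
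subsonic range in dimensions $d\ge3$ is due to Mari\c s~\cite{Ma}.
In the plane, Bellazzini and Ruiz~\cite{BR} reached almost every speed.
Gui, Lai, Qin and Wei~\cite{GLQW} then reached every speed by bounding
the energy in terms of the action and the Morse index.

\medskip

The only earlier proof of Theorem~\ref{thm:main} known to us is that
of~\cite{JLW}. Its planar part adds a quartic term to the energy and
selects a mountain-pass sequence with second-order information on a
Banach manifold. It bounds the energy of this sequence by a cell
decomposition in the manner of~\cite{GLQW}, proves regularity for the
quartic system, and removes the quartic term by a bubbling analysis.
Its higher-dimensional part builds on Ziener's construction~\cite{Z} of
weakly harmonic maps with constant trace, in which a symmetry makes
collapse to a constant more expensive than an explicit competitor.

\subsection{Ideas of the proof and organisation of the paper}

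Both of our constructions take the weak limit of a minimising sequence
and vary it by rotations of the target. Section~\ref{sec:tools}
contains the two lemmas that they share.

\medskip
\noindent\textbf{Strategy of the planar proof.}\par
\smallskip

We regard the transverse variable $x_2$ as a time, and a map as a curve
of loops on the sphere. The action then has the mechanical form
$\int(K+L)\dd x_2$. Here $K$ is the kinetic energy of the curve, and
$L=\En-cp$, where $\En$ is the energy of the loop and $p$ is the area
swept out so far. The constant loop lies at the bottom of a well of $L$.
We minimise $\int(K+L^+)\dd x_2$ over curves that leave the bottom and
reach the rim of the well, where $L$ vanishes again. The speed is fixed
from the start, and no multiplier appears.

\medskip

In Section~\ref{sec:planar} we show that the minimal cost is less than
the energy $4\pi$ of one bubble, and deduce that the limit is
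nontrivial. Gronwall's inequality bounds the energy up to any finite
time. If the rim is reached in finite time, it is reached with zero
velocity, and reflection gives the wave. Otherwise the limit is a stable
entire solution with $\partial_2u\in L^2$. Section~\ref{sec:stable}
shows that this solution has finite energy too.

\medskip

Minimising up to the rim is a classical way to find brake
orbits~\cite{Se}, and it underlies Coleman's bounce~\cite{Co}. The
closest precedent we know for elliptic equations is the
energy-constrained method of Alessio and Montecchiari~\cite{AM}. We have
not seen it applied to the travelling-wave problems above.

\medskip
\needspace{0pt}
\noindent\textbf{Strategy of the higher-dimensional proof.}\par
\smallskip

Section~\ref{sec:higher} follows the scheme of~\cite{Z,JLW}, with a
different symmetry and a different competitor. The symmetry is a mirror
reflection. The competitor describes two lumps that collide slowly and
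leave at right angles, as in the lump dynamics studied by
Ward~\cite{Wa}. Its energy saving follows from a rearrangement
inequality, and the cost of collapse follows from degrees on three
families of planes. We minimise over the rotations of this single map,
so no class of maps with prescribed currents has to be analysed.

\medskip

Several devices come from earlier work. The rotation calculus of
Section~\ref{sec:rotations} appears in~\cite{Z,JLW}. From~\cite{JLW} we
also take the comparison of area with phase in Lemma~\ref{lem:loop},
the instability argument of Lemma~\ref{lem:profile} (compare
\cite{GLQW}), and the use of Sobolev's inequality for the area in
Lemma~\ref{lem:action}. Bounding energy by degrees goes back to Brezis,
Coron and Lieb~\cite{BCL}. Everything we need is proved below, apart
from textbook facts and one regularity theorem, which is stated in
Section~\ref{sec:stable}.

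\section{Target rotations and loops}\label{sec:tools}

We fix $c\in(0,1)$ and set
\[
h_0=\tfrac12\sqrt{1-c^2},\qquad
\gamma=1-\frac{c}{\sqrt{1-h_0^2}},\qquad p_0=\tfrac12h_0^2 .
\]
Then $0<\gamma\le1-c$. We write $x=(x_1,x')$ and
$F_{ij}(u)=u\cdot(\partial_iu\times\partial_ju)$. Since the derivatives
of $u$ lie in a plane,
\begin{equation}\label{eq:F}
\Bigl(\sum_{i<j}F_{ij}(u)^2\Bigr)^{1/2}\le\tfrac12|\nabla u|^2 .
\end{equation}
Explicit maps are written with the stereographic parametrisation
\[
\St(f)=\frac{(1-|f|^2,\,2\operatorname{Re}f,\,2\operatorname{Im}f)}{1+|f|^2},
\qquad f\in\mathbb C\cup\{\infty\},
\]
which preserves orientation and has conformal factor $2/(1+|f|^2)$.
The letter $\chi$ denotes a smooth radial cutoff on $\R$ or $\mathbb C$,
equal to one on the ball of radius $1/2$ and compactly supported in the
open unit ball.

\subsection{Rotations of the target}\label{sec:rotations}

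For $u\in H^1_\loc(\R^d;\Sph)$ and $\psi\in C_c^\infty(\R^d;\R^3)$, let
$u^\psi=O_\psi u$, where $O_\psi(x)\in SO(3)$ is the exponential of the
map $\xi\mapsto\psi(x)\times\xi$. Thus
$\partial_su^{s\psi}=\psi\times u^{s\psi}$. Triple products are
invariant under constant rotations, so only derivatives of $\psi$
contribute to
\[
\partial_sF_{1j}(u^{s\psi})
=\partial_1\psi\cdot\partial_ju^{s\psi}-\partial_j\psi\cdot\partial_1u^{s\psi}
=\partial_j(\partial_1\psi\cdot u^{s\psi})-\partial_1(\partial_j\psi\cdot u^{s\psi}).
\]
Hence the function
$a(u,\psi)(x')=\int_0^1\!\int_\R\partial_1\psi\cdot u^{s\psi}\dd x_1\dd s$
satisfies
\begin{equation}\label{eq:a}
\partial_ja(u,\psi)=\int_\R\bigl(F_{1j}(u^\psi)-F_{1j}(u)\bigr)\dd x_1,
\qquad j\ge2 .
\end{equation}
We define the increment of the action and its linear part by
\begin{align*}
D(u,\psi)&=\frac12\int\bigl(|\nabla u^\psi|^2-|\nabla u|^2+(u^\psi_3)^2-u_3^2\bigr)\dd x
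-c\int a(u,\psi)\dd x',\\
\Res_u(\psi)&=\int\Bigl(\sum_i(u\times\partial_iu)\cdot\partial_i\psi
+u_3(u\times e_3)\cdot\psi+c\,\partial_1u\cdot\psi\Bigr)\dd x .
\end{align*}
Both depend only on the values of $u$ on $\supp\psi$.

\begin{lemma}[Variations by rotations]\label{lem:rotation}
\leavevmode
\begin{enumerate}
\item $D(u,\psi)$ and $\Res_u(\psi)$ are sequentially continuous in $u$
for weak $H^1_\loc$ convergence.
\item For $|s|\le1$ one has $|D(u,s\psi)-s\Res_u(\psi)|\le Cs^2$ and
$|E(u^{s\psi})-E(u)|\le C|s|$, the latter when $E(u)<\infty$. The
constant depends only on bounds for $\|\psi\|_{C^1}$, $|\supp\psi|$ and
$\|\nabla u\|_{L^2(\supp\psi)}$.
\item If $\Res_u(\psi)=0$ for all $\psi\in C_c^\infty(\R^d;\R^3)$, then
$u$ solves \eqref{eq:main} in distributions.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $O_\psi$ is orthogonal,
\begin{equation}\label{eq:linear}
|\partial_iu^\psi|^2-|\partial_iu|^2
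=2\,O_\psi\partial_iu\cdot(\partial_iO_\psi)u+|(\partial_iO_\psi)u|^2 .
\end{equation}
Thus $\nabla u$ enters $D$ and $\Res$ only linearly, and (i) follows
from Rellich's theorem and $|u|=1$. Expanding $O_{s\psi}$ in $s$ gives
(ii). For (iii), density allows the choice $\psi=u\times\varphi$ with
$\varphi\in C_c^\infty$. Using $u\cdot\partial_iu=0$, we find
\[
0=\Res_u(u\times\varphi)=\int\nabla u:\nabla\varphi
-\bigl((|\nabla u|^2+u_3^2)u-u_3e_3+c\,u\times\partial_1u\bigr)\cdot\varphi .
\qedhere
\]
\end{proof}

\subsection{Loops and their areas}

A \emph{path} is a continuous map $v:\R\times(-\infty,b]\to\Sph$ that
equals $e_1$ outside a compact set and is smooth on each of the closed
pieces cut out by finitely many horizontal lines. Its last slice
$q=v(\cdot,b)$ is a \emph{loop}, and the number $p=\iint F_{12}(v)$ is
\emph{an area} of $q$. Two areas of the same loop differ by $4\pi$ times
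the degree of the map obtained by gluing the two paths. The energy of a
loop is
\[
\En(q)=\frac12\int_\R\bigl(|q'|^2+q_3^2\bigr).
\]
Away from the poles $\pm e_3$ we use the height $h$ and the phase
$\theta$ of a point $(\sqrt{1-h^2}\cos\theta,\sqrt{1-h^2}\sin\theta,h)$.

\begin{lemma}[Area and phase]\label{lem:loop}
Let $p$ be an area of a loop $q$, and put $\En=\En(q)$ and $h=q_3$.
\begin{enumerate}
\item $\sup h^2\le\En$.
\item If $\sup|h|\le h_0$, then $p=\int h\theta'+2\pi k$, where the
integer $k$ has the parity of the winding number $\frac1{2\pi}\int\theta'$.
Moreover
\begin{equation}\label{eq:band}
\int|h\theta'|\le\frac{\En}{\sqrt{1-h_0^2}}=\frac{1-\gamma}{c}\,\En .
\end{equation}
\item If $p\le2p_0$, then $\En-cp\ge\gamma\En$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\sup h^2\le\int|hh'|\le\En$, which is (i). The area form of the
sphere is $\mathrm d\theta\wedge\mathrm dh=\mathrm d((1-h)\,\mathrm d\theta)$,
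and $(1-h)\,\mathrm d\theta$ is smooth away from $-e_3$. Apply Stokes'
theorem to a path that contracts $q$ in $\Sph\setminus\{-e_3\}$. This
shows that $p\equiv\int(h-1)\theta'$ modulo $4\pi$. Together with
$|q'|\ge\sqrt{1-h_0^2}\,|\theta'|$, this proves (ii).

If $\En\ge2p_0$, then (iii) follows from $c\le1-\gamma$. Otherwise
$\sup|h|\le h_0$ and $\int|h\theta'|<1$. Then $p\le2p_0$ forces $k\le0$,
and \eqref{eq:band} applies.
\end{proof}

\section{The planar minimisation problem}\label{sec:planar}

In this section and the next, $d=2$ and we write $(x,t)$ for
$(x_1,x_2)$. For a path $u$ defined for $t\le b$, set
\[
K(t)=\frac12\int_\R|u_t|^2\dd x,\qquad \En(t)=\En(u(\cdot,t)),\qquad
p(t)=\int_{-\infty}^t\int_\R F_{12}(u),\qquad L=\En-cp .
\]
The functions $\En$, $p$ and $L$ are continuous, and
\begin{equation}\label{eq:growth}
|p'|\le K+\En=K+L+cp .
\end{equation}
With $L^+=\max\{L,0\}$, the \emph{cost} of the path is
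\[
I(u)=\int_{-\infty}^b(K+L^+)\dd t .
\]
A sequence of paths $u_n$, defined for $t\le b_n$, is \emph{admissible}
if
\[
p_n(b_n)\ge p_0\qquad\text{and}\qquad L_n^+(b_n)\longrightarrow0 .
\]
Let $I_*$ be the infimum of $\liminf I(u_n)$ over admissible sequences.
A diagonal argument gives an admissible sequence with $I(u_n)\to I_*$.
We call such a sequence \emph{minimising}.

\subsection{A comparison path}

A small bubble costs $4\pi$ up to an error that is almost quadratic in
its size. The area term provides a saving that is linear in the size.

\begin{lemma}[Cost below one bubble]\label{lem:threshold}
One has $I_*<4\pi$.
\end{lemma}

\begin{proof}
Put $z=x+it$, $f=\eps\chi(z)/z$ and $U=\St(f)$, and regard $U$ as a path
with $b=1$. The map has degree one, so $p(1)=4\pi$ and $L(1)=-4\pi c$.
Thus $I_*\le I(U)$. On the unit disc,
\[
\tfrac12|\nabla U|^2-F_{12}(U)=\frac{8|f_{\bar z}|^2}{(1+|f|^2)^2}\le C\eps^2,
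\qquad U_3^2\le\min\{1,4\eps^2/|z|^2\}.
\]
Hence $E(U)\le4\pi+C\eps^2|\log\eps|$ and $p\ge-C\eps^2$. The function
$F_{12}(U)$ is radial, so $p(0)=2\pi$, and $p\ge\pi$ on $[0,1]$ for small
$\eps$. For $|x|,|t|\le\eps$ we have
$|U_x|^2=4\eps^2/(\eps^2+|z|^2)^2\ge4/(9\eps^2)$, so $\En\ge\pi$ on
$[0,\eps]$. Since $L^+=\En-\min\{\En,cp\}$, it follows that
\[
I(U)=E(U)-\int_{-1}^1\min\{\En,cp\}\dd t
\le4\pi+C\eps^2|\log\eps|-c\pi\eps .
\]
This is less than $4\pi$ for small $\eps$.
\end{proof}

\subsection{A slice of definite height}

The next lemma is the only place where the threshold $4\pi$ matters.
It produces a slice of bounded energy and definite height, and such a
slice survives weak convergence.

\begin{lemma}[Leaving the equatorial band]\label{lem:height}
For each $I_1<4\pi$ there is $M_1$ with the following property. If a
path satisfies $I(u)\le I_1$, and $L<\gamma\En$ at some time, then there
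is $t_0$ such that
\[
\En(t_0)\le M_1,\qquad \sup_x|u_3(x,t_0)|\ge h_0,\qquad
L\ge\gamma\En\ \text{ on }(-\infty,t_0].
\]
\end{lemma}

\begin{proof}
Let $t_*=\inf\{t:L(t)<\gamma\En(t)\}$ and $M_0=4\pi/\gamma$. On
$(-\infty,t_*]$ we have $K+\En\le(K+L^+)/\gamma$. So
$\int_{-\infty}^{t_*}\En\le M_0$, and \eqref{eq:growth} gives
$|p|\le M_0$ there. Also $(1-\gamma)\En(t_*)=cp(t_*)$, whence
$\En(t_*)\le M_0$.

Let $\delta\in(0,1)$ be small, depending only on $c$ and $I_1$, and put
$M_1=M_0\exp(2M_0/\delta)$. Since
\[
\int_{M_0}^{M_1}\bigl|\{t\le t_*:\En(t)>M\}\bigr|\dd M\le M_0
<\int_{M_0}^{M_1}\frac\delta M\dd M,
\]
we can fix $M\in[M_0,M_1]$ for which the set in the first integral has
measure less than $\delta/M$. Put $G=\{t\le t_*:\En(t)\le M\}$. It is
enough to find $t_0\in G$ with $\sup_x|u_3(x,t_0)|\ge h_0$. Suppose there
is none. Then Lemma~\ref{lem:loop}(ii) defines an integer $k(t)$ for each
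$t\in G$.

Let $t_1,t_2\in G$ with $0<t_2-t_1\le2\delta/M$, and put
$q_i=u(\cdot,t_i)$. Then $\|q_2-q_1\|_2^2\le16\pi\delta/M$ and
$\|q_i'\|_2^2\le2M$, so
\[
\|q_2-q_1\|_\infty^2\le\|q_2-q_1\|_2\,\|q_2'-q_1'\|_2\le C\sqrt\delta .
\]
For small $\delta$, the phases normalised to vanish at $-\infty$
therefore satisfy $|\theta_2-\theta_1|\le C|q_2-q_1|$. In particular the
winding numbers agree, and $k(t_2)-k(t_1)$ is even. Integration by parts
gives
\[
\Bigl|\int h_2\theta_2'-\int h_1\theta_1'\Bigr|
=\Bigl|\int(h_2-h_1)\theta_2'-\int h_1'(\theta_2-\theta_1)\Bigr|\le C\sqrt\delta,
\]
and \eqref{eq:growth} gives $|p(t_2)-p(t_1)|\le I_1+2\delta$. Hence
$2\pi|k(t_2)-k(t_1)|\le I_1+C\sqrt\delta<4\pi$, and $k(t_1)=k(t_2)$.

The set $G$ contains $t_*$ and meets every subinterval of
$(-\infty,t_*]$ of length $\delta/M$. Since $k=0$ for very negative $t$,
we conclude that $k(t_*)=0$. By continuity, $\sup_x|u_3|<h_0$ and $k=0$
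in a neighbourhood of $t_*$. There \eqref{eq:band} gives
$L\ge\gamma\En$, contrary to the definition of $t_*$.
\end{proof}

\subsection{The limiting map}

We now centre a minimising sequence at this slice and stop it when it
first approaches the rim. Below, $T+1$ means $\infty$ if $T=\infty$.

\begin{lemma}[Choice of the minimising sequence]\label{lem:limit}
There are $T\in[0,\infty]$ and a minimising sequence $u_n$, with
$b_n\to T+1$, that converges weakly in $H^1_\loc(\{t<T+1\})$ to a
sphere-valued map $u$ and has the following properties.
\begin{enumerate}
\item For each finite $T'\le T+1$, the quantities $\sup_{t\le T'}|p_n|$
and $\int_{-\infty}^{T'}(K_n+\En_n)$ are bounded as $n\to\infty$. In
particular $u$ has finite energy on $\{t<T'\}$.
\item $u_t\in L^2(\{t<T+1\})$, $u_t=0$ for $t>T$, and $u_3\not\equiv0$ on
$\{t<0\}$.
\item For each $T'<T$ there is $\delta>0$ such that, for large $n$ and
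every $t\le T'$, either $p_n(t)<p_0$ or $L_n(t)>\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start from any minimising sequence. Since
$L-\gamma\En=(1-\gamma)L-\gamma cp$,
\begin{equation}\label{eq:rim}
p\ge p_0\ \text{ and }\ L<\gamma cp_0\qquad\text{imply}\qquad L<\gamma\En .
\end{equation}
So Lemmas~\ref{lem:threshold} and~\ref{lem:height} apply for large $n$.
After translations in $x$ and $t$,
\begin{equation}\label{eq:centre}
\En_n(0)\le M_1,\qquad |(u_n)_3(0,0)|\ge h_0,\qquad
L_n\ge\gamma\En_n\ \text{ on }(-\infty,0].
\end{equation}

For an integer $j>1/(\gamma cp_0)$ and $n$ large, let $T_{n,j}$ be the
first time at which $p_n\ge p_0$ and $L_n\le1/j$. It is positive by
\eqref{eq:rim} and \eqref{eq:centre}. Along a subsequence,
$T_{n,j}\to T_j\in[0,\infty]$ for every $j$. The $T_j$ are nondecreasing,
and we put $T=\lim_jT_j$. Choosing $j$ with $T_j>T'$ gives (iii).

If $T=\infty$, then $b_n\to\infty$. If $T<\infty$, choose $j_n\to\infty$
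so slowly that $T_{n,j_n}\to T$. Stop $u_n$ at $T_{n,j_n}$ and continue
it, independently of $t$, up to $b_n=T+1$. This raises the cost by at
most $(T+1)/j_n$. The new sequence is therefore still minimising, and it
retains \eqref{eq:centre} and (iii).

For large $n$ we have $I(u_n)\le4\pi$. On $t\le0$, property (i) follows
from \eqref{eq:centre} and \eqref{eq:growth}. On $t\ge0$, Gronwall's
inequality and \eqref{eq:growth} give $|p_n(t)|\le C\exp t$, and then
$\En_n\le L_n^++|p_n|$ completes the proof of (i). We can now extract a
weak limit $u$. The assertions about $u_t$ follow from
$\int K_n\le4\pi$ and the stopping. By \eqref{eq:centre}, the slices
$u_n(\cdot,0)$ converge locally uniformly to the trace of $u$, whose
third component is nonzero at $x=0$. This proves (ii).
\end{proof}

\subsection{Variations and reflection}

Before the time $T$, small rotations do not feel the difference between
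$L^+$ and $L$. Near $T$ a crude estimate suffices.

\begin{proposition}[Local minimality and reflection]\label{prop:variation}
Let $u$ and $T$ be as in Lemma~\ref{lem:limit}.
\begin{enumerate}
\item If $\psi\in C_c^\infty(\{t<T\};\R^3)$, then $D(u,s\psi)\ge0$ for all
small $|s|$. In particular $\Res_u(\psi)=0$.
\item If $T<\infty$, the even reflection of $u|_{\{t<T\}}$ in the line
$t=T$ solves \eqref{eq:main} in $\mathcal D'(\R^2)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\psi$ be compactly supported in $\{t<T+1\}$, let $|s|\le1$, and mark
the quantities belonging to the path $u_n^{s\psi}$ by a superscript $s$.
By \eqref{eq:a}, $p_n^s-p_n=a(u_n,s\psi)$. With \eqref{eq:linear}, this
gives
\begin{equation}\label{eq:change}
|p_n^s-p_n|\le C|s|,\qquad |L_n^s-L_n|\le C|s|\bigl(1+\sqrt{\En_n}\bigr).
\end{equation}
Here $C$ depends only on bounds for $|\psi|$, $|\psi_x|$ and the width of
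$\supp\psi$ in $x$. Both differences vanish on slices that miss
$\supp\psi$. So the rotated sequence is admissible, and
\begin{equation}\label{eq:minimal}
\liminf_n\bigl(I(u_n^{s\psi})-I(u_n)\bigr)\ge0 .
\end{equation}

Suppose that $\supp\psi\subset\{t\le T'\}$ with $T'<T$. We claim that
$L_n\ge0$ and $L_n^s\ge0$ on $(-\infty,T']$ for large $n$ and
$|s|\le s_0$, where $s_0>0$ is independent of $n$. At times when
$p_n<p_0$ we have $p_n^s\le2p_0$, and Lemma~\ref{lem:loop}(iii) applies.
At the other times, $L_n>\delta$ and $\En_n\le L_n+C$ by
Lemma~\ref{lem:limit}, so $L_n^s\ge L_n-C|s|(1+L_n)\ge0$. This proves the
claim. Consequently $I(u_n^{s\psi})-I(u_n)=D(u_n,s\psi)$, and (i) follows
from \eqref{eq:minimal} and Lemma~\ref{lem:rotation}.

Now let $T<\infty$, and let $\Res_u^-$ denote the integral defining
$\Res_u$, restricted to $\{t<T\}$. For (ii) it is enough to show that
$\Res_u^-(\psi)=0$ for every $\psi\in C_c^\infty(\R^2;\R^3)$. Put
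$\phi=\chi((t-T)/\tau)\psi$ with $0<\tau<1$. By (i),
$\Res_u^-(\psi)=\Res_u^-(\phi)$. We apply \eqref{eq:minimal} to $\phi$.
By \eqref{eq:change} and the Cauchy--Schwarz inequality,
$\int|L_n^s-L_n|\dd t\le C|s|\sqrt\tau$, with $C$ independent of $\tau$.
Treating the kinetic term by \eqref{eq:linear}, we obtain
\[
0\le s\int(u\times u_t)\cdot\phi_t+C|s|\sqrt\tau+C_\tau s^2 .
\]
Hence $|\int(u\times u_t)\cdot\phi_t|\le C\sqrt\tau$, and only $t<T$
contributes to this integral. The other terms of $\Res_u^-(\phi)$ contain
no $t$-derivative of $\phi$ and are also $O(\sqrt\tau)$. Let $\tau\to0$.
\end{proof}

\section{Stable solutions and the planar proof}\label{sec:stable}

It remains to treat the case $T=\infty$. We use the following theorem of
Sharp and Topping~\cite[Theorem~1.1]{ST}. If $v\in H^1(B_1;\R^3)$ solves
$-\Delta v=\Omega\cdot\nabla v+f$ weakly on the unit disc, where
$\Omega\in L^2(B_1;so(3)\otimes\R^2)$ and $f\in L^r$ with $1<r<2$, then
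$v\in W^{2,r}_\loc$. Equation \eqref{eq:main} has this form, with
$\Omega_{ij}=u_i\nabla u_j-u_j\nabla u_i$ and $f\in L^2_\loc$. So a planar
weak solution has $\nabla u\in L^r_\loc$ for all finite $r$, and it is
smooth by linear elliptic theory.

Let $u$ be such a solution, and let $v$ be a smooth, compactly supported
tangent field along $u$. For $\psi=u\times v$ we have
$u^{s\psi}=u+sv-\frac12s^2|v|^2u+O(s^3)$. The second derivative of
$D(u,s\psi)$ at $s=0$ is therefore
\[
Q(v)=\int|\nabla v|^2-(|\nabla u|^2+u_3^2)|v|^2+v_3^2+c\,u\cdot(v\times v_x).
\]
We call $u$ \emph{stable} if $Q(v)\ge0$ for all such $v$. Stability
passes to $C^2_\loc$ limits, as one sees by projecting a test field onto
the tangent planes of the approximating maps.

Away from the poles, $\Res_u$ and $Q$ are the first and second variations
of the Lagrangian
\[
\Lambda=\frac{|\nabla h|^2}{2(1-h^2)}+\frac{1-h^2}2|\nabla\theta|^2+\frac{h^2}2-ch\theta_x .
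\]
With $V=(1-h^2)\nabla\theta-(ch,0)$, equation \eqref{eq:main} becomes
\begin{equation}\label{eq:polar}
\dv V=0,\qquad
\dv\frac{\nabla h}{1-h^2}=\frac{h|\nabla h|^2}{(1-h^2)^2}-h|\nabla\theta|^2+h-c\theta_x .
\end{equation}

\subsection{One-dimensional limits}

We need just one fact about stable solutions of one variable. Its proof
is Jacobi's conjugate-point argument.

\begin{lemma}[Height of a stable profile]\label{lem:profile}
Let $q=q(x)$ be a stable solution with $q'$ bounded, and suppose that
$|q_3|$ attains its maximum at $x=0$. Then $5q_3^2\le1-c^2$.
\end{lemma}

\begin{proof}
Test with $v(x)\chi(t/R)$ and let $R\to\infty$. This shows that the
one-dimensional form, still written $Q$, is nonnegative. By density this
holds for compactly supported Lipschitz tangent fields. Let $B$ be the
associated symmetric bilinear form. By the symmetries of the equation,
$q'$ and $e_3\times q$ solve the linearised equation $B(w,\cdot)=0$. At
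$x=0$ they are linearly dependent: either the second vanishes, or both
are tangent and horizontal. So a nontrivial linear combination $w$ of
them is a bounded solution of the linearised equation with $w(0)=0$.

Put $w_+=w\mathbf 1_{\{x>0\}}$ and $\chi_R=\chi(\cdot/R)$. Integration by
parts gives $B(w_+,v)=-w'(0)\cdot v(0)$ for every test field $v$. Hence
\[
Q(\chi_Rw_+)=B(w_+,\chi_R^2w_+)+\int|\chi_R'w_+|^2=O(1/R).
\]
Letting $R\to\infty$ in $Q(\chi_Rw_++sv)\ge0$, we get
$-2s\,w'(0)\cdot v(0)+s^2Q(v)\ge0$ for all $s$. The vector $w'(0)$ is
tangent, so it vanishes. Uniqueness for the linearised equation gives
$w\equiv0$, and it follows that $h=q_3$ is constant.

The poles are unstable, since there
$Q(\alpha e_1)=\int(\alpha'^2-\alpha^2)$. Thus $|h|<1$, and
\eqref{eq:polar} shows that $\theta'$ is a constant $\omega$ with
$h(1-\omega^2)=c\omega$. For variations $(\alpha,\beta)$ of $(h,\theta)$,
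\[
Q=\int\frac{\alpha'^2}{1-h^2}+(1-\omega^2)\alpha^2-2(c+2h\omega)\alpha\beta'+(1-h^2)\beta'^2 .
\]
Take $\beta=\eps^{-1}\chi(\eps x)(c+2h\omega)/(1-h^2)$ and
$\alpha=\chi'(\eps x)$, and let $\eps\to0$. We obtain
\[
(1-\omega^2)(1-h^2)\ge(c+2h\omega)^2\ge c^2+4ch\omega=c^2+4h^2(1-\omega^2).
\]
The first inequality gives $\omega^2\le1$. Then
$(1-\omega^2)(1-5h^2)\ge c^2$ implies $1-5h^2\ge c^2$.
\end{proof}

\begin{lemma}[Return to the equatorial band]\label{lem:return}
If $u$ is a stable solution on $\R^2$ with $u_t\in L^2(\R^2)$, then
$|u_3|\le h_0$ on some half-plane $\{t\ge t_0\}$.
\end{lemma}

\begin{proof}
We first show that $\nabla u$ is bounded on some such half-plane.
Otherwise there are $z_n=(x_n,t_n)$ with $t_n\to\infty$ and
$|\nabla u(z_n)|\to\infty$. Let $z_n'$ maximise
$(1-|z-z_n|)|\nabla u(z)|$ over the unit disc about $z_n$, and put
$N_n=|\nabla u(z_n')|$. The maps $u(z_n'+z/N_n)$ have gradient of length
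one at the origin, and at most two on discs that exhaust the plane. By
elliptic estimates, a subsequence converges in $C^2_\loc$ to a harmonic
map. The limit is independent of $t$, because $\int|u_t|^2$ is scale
invariant and its tails tend to zero. It is therefore a great circle
traversed with unit speed. The lower-order terms of $Q$ disappear under
the rescaling. Testing the limiting form with $\alpha\nu$, where $\nu$ is
a unit normal to the plane of the circle, gives
$\int(|\nabla\alpha|^2-\alpha^2)\ge0$ for all $\alpha\in C_c^\infty(\R^2)$.
This is false.

Now put $\mu=\limsup_{t\to\infty}\sup_x|u_3(x,t)|$, and choose $z_n$ with
$t_n\to\infty$ and $|u_3(z_n)|\to\mu$. A subsequence of $u(z_n+\cdot)$
converges in $C^2_\loc$ to a stable solution $q(x)$ with bounded
derivative and $|q_3|\le|q_3(0)|=\mu$. Lemma~\ref{lem:profile} gives
$\mu^2\le(1-c^2)/5<h_0^2$.
\end{proof}

\subsection{Finiteness of the energy}

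In the equatorial band, conservation of the Hamiltonian bounds $\En$ by
a multiple of $K$ plus a constant. A second identity shows that the
constant can be dropped.

\begin{proposition}[Finite energy of stable solutions]\label{prop:finite}
Let $u$ be a stable solution on $\R^2$ with $u_t\in L^2(\R^2)$ and with
finite energy on every half-plane $\{t<T'\}$. Then $E(u)<\infty$.
\end{proposition}

\begin{proof}
Define $K(t)$ and $\En(t)$ as for paths. By Lemma~\ref{lem:return}, after
a translation we may assume that $|u_3|\le h_0$ for $t\ge0$ and that
$K(0)+\En(0)<\infty$. On this half-plane $u$ has a smooth phase $\theta$.
In the two divergence identities below, every density is integrable on
strips $\R\times(0,t)$, so no boundary terms arise at $x=\pm\infty$.

Equations \eqref{eq:polar} imply
$\partial_t(\Lambda-|u_t|^2)=\partial_x(u_x\cdot u_t-ch\theta_t)$. Thus
$\En-c\int h\theta_x\dd x-K$ equals a constant $H$ for almost every
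$t>0$. The estimate \eqref{eq:band} holds for each slice of finite
energy, and gives
\begin{equation}\label{eq:hamiltonian}
\gamma\En(t)-K(t)\le H\le2\En(t).
\end{equation}
Since $K$ is integrable, it is enough to prove that $H\le0$.

Given $\delta>0$, choose $\phi\in C_c^\infty(\R)$ with
$\|\theta_x(\cdot,0)-\phi'\|_2\le\delta$. This is possible because
derivatives of test functions are dense in $L^2(\R)$. Put
$\Theta(x)=\theta(x,0)-\phi(x)$. Then $\|\Theta'\|_2\le\delta$, and
$u_t\in L^2$ gives
\[
\|\theta(\cdot,t)-\Theta\|_2+\|h(\cdot,t)\|_2\le C_\delta(1+\sqrt t\,).
\]
By \eqref{eq:polar},
\[
\dv\Bigl((\theta-\Theta)V+\frac{h\nabla h}{1-h^2}\Bigr)
=\frac{|\nabla h|^2}{(1-h^2)^2}+(1-2h^2)|\nabla\theta|^2+h^2-2ch\theta_x-V_1\Theta' .
\]
We have $1-2h_0^2>c^2$ and $\|V_1(\cdot,t)\|_2^2\le C\En(t)$. So the
integral of the right side in $x$ is at least $\gamma_1\En(t)-C\delta^2$,
where $\gamma_1>0$ and $C$ depend only on $c$. Integrating in $t$ and
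using \eqref{eq:hamiltonian}, we obtain
\[
\bigl(\tfrac12\gamma_1H-C\delta^2\bigr)\,t\le C_\delta(1+\sqrt t\,)\bigl(1+\sqrt{K(t)}\bigr).
\]
Let $t\to\infty$ along a sequence with $K(t)\le1$, and then let
$\delta\to0$. This gives $H\le0$.
\end{proof}

\subsection{Conclusion of the planar proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $d=2$]
Take $u$ and $T$ from Lemma~\ref{lem:limit}. If $T<\infty$, the reflected
map of Proposition~\ref{prop:variation}(ii) is a finite-energy solution.
If $T=\infty$, then $u$ is a stable solution on $\R^2$ by
Proposition~\ref{prop:variation}(i), and it has finite energy by
Proposition~\ref{prop:finite}. In both cases the solution is smooth, and
its third component is square integrable and not identically zero. It is
therefore nonconstant.
\end{proof}

\section{The construction in dimensions \texorpdfstring{$d\ge3$}{d >= 3}}\label{sec:higher}

Let $d\ge3$. Write $\bar x=(-x_1,x')$ and
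$\rho=\operatorname{diag}(1,1,-1)$. A map $u$ is \emph{symmetric} if
$u(\bar x)=\rho u(x)$. A field $\psi$ is \emph{symmetric} if
$\psi=\psi^*$, where $\psi^*(x)=-\rho\psi(\bar x)$. Since
$\rho(\xi\times\xi')=-\rho\xi\times\rho\xi'$, rotations by symmetric
fields preserve symmetric maps. The same identity and a change of
variables give
\begin{equation}\label{eq:mirror}
\Res_u(\psi^*)=\Res_u(\psi)\qquad\text{for symmetric $u$ and every $\psi$.}
\end{equation}

\subsection{The comparison map}

Put $z=x_2+ix_1$, and for $|t|<1+\eps$ let
\[
w_0(z,t)=\St\Bigl(\frac{\mu(t)}{z^2-\sigma(t)}\Bigr),\qquad
(\sigma,\mu)=
\begin{cases}
(t|t|,\ \eps),&|t|\le1,\\
(\operatorname{sgn}t,\ 1+\eps-|t|),&1\le|t|<1+\eps .
\end{cases}
\]
Each slice is a rational map of degree two. Its two poles move with unit
speed from $\pm i$ to $0$ and then out to $\pm1$. Two point masses $4\pi$
moving in this way would have kinetic action $8\pi$. Lumps of positive
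size do better.

\begin{lemma}[The saving in a collision]\label{lem:saving}
For small $\eps>0$,
\[
A:=\frac{1+\eps}2\int_{-1-\eps}^{1+\eps}\int_{\mathbb C}|\partial_tw_0|^2\dd z\dd t<8\pi .
\]
\end{lemma}

\begin{proof}
Here $\mathrm dz$ is Lebesgue measure. Let $g$ be the convolution of
$|\xi|^{-1}$ with the probability density
$\eps^2/(\pi(\eps^2+|\xi|^2)^2)$ on $\mathbb C$. It is radial, and
$g\le C/\eps$ by scaling. Put $G(r)=\int_{|\xi|<r}g$. Among discs of
radius $r$, the integral of $|\xi|^{-1}$ is largest on the centred one.
So $G(r)\le2\pi r$ for all $r$, while $G(r)\le\pi r$ for $r\le\eps/C$.

For $|t|<1$, the substitution $\xi=z^2$ gives
\[
\frac12\int|\partial_tw_0|^2\dd z
=\int\frac{2\eps^2\sigma'^2}{(\eps^2+|z^2-\sigma|^2)^2}\dd z
=\pi\sigma'^2g(\sigma)=4\pi t^2g(t^2).
\]
The integral of this over $(-1,1)$ is
\[
4\pi\int_0^1\sqrt r\,g(r)\dd r=2G(1)+\int_0^1r^{-3/2}G(r)\dd r
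\le8\pi-2\pi\sqrt{\eps/C}.
\]
For $1<|t|<1+\eps$ we have
\[
\frac12\int|\partial_tw_0|^2\dd z\le\int\frac{2\dd z}{\mu^2+|z^2\mp1|^2}\le C'\log(2/\mu),
\]
and these times contribute $O(\eps|\log\eps|)$. The saving of order
$\sqrt\eps$ dominates.
\end{proof}

Fix such an $\eps$. For $b>0$, define
$w(x_1,x_2,x_3)=w_0(z,(1+\eps)x_3/b)$ if $|x_3|<b$, and $w=e_1$
otherwise. A rational map of degree two has Dirichlet energy $8\pi$, so
$\frac12\int|\nabla w|^2=16\pi b+A/b$. Since $A<8\pi$, we can fix $b$ so
large that
\begin{equation}\label{eq:gap3}
\frac12\int_{\R^3}|\nabla w|^2<16\pi\sqrt{b^2+1}.
\end{equation}
We now replace the numerator $\mu(t)$ by $\mu(t)\chi(z/R)$ and keep the
name $w$. This changes the Dirichlet energy by $O(R^{-2})$, so
\eqref{eq:gap3} persists for a fixed large $R$. The map $w$ is symmetric
and equals $e_1$ outside a compact set. It is locally Lipschitz away from
the four points $(\pm1,0,-b)$ and $(0,\pm1,b)$.

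If $d=3$, put $W=w$ and $\ell=\int\ell=1$. If $d\ge4$, write
$x''=(x_4,\ldots,x_d)$ and $\ell(x'')=(1-|x''|/R')^+$, and put
\[
W(x)=w\bigl((x_1,x_2,x_3)/\ell(x'')\bigr)\ \text{ where }\ell>0,\qquad
W=e_1\ \text{ elsewhere.}
\]

\begin{proposition}[The comparison map]\label{prop:comparison}
For large $R'$, the map $W\in H^1_\loc(\R^d;\Sph)$ is symmetric, equals
$e_1$ outside a compact set, and satisfies
\begin{equation}\label{eq:gap}
\frac12\int|\nabla W|^2<\Gamma:=16\pi\sqrt{b^2+1}\int\ell .
\end{equation}
For each $x''$ with $\ell=\ell(x'')>0$, it is Lipschitz on the following
planes of the space of $(x_1,x_2,x_3)$.
\begin{enumerate}
\item The planes $x_3=\mathrm{const}$ with $|x_3|<b\ell$. There it has
degree $\pm2$.
\item The planes $x_1=\mathrm{const}$ with $0<|x_1|<\ell$. There it has
degree $\pm1$.
\item The planes $x_2=\mathrm{const}$ with $0<|x_2|<\ell$. There the
image of the line $x_1=0$ winds once around the equator.
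\end{enumerate}
\end{proposition}

\begin{proof}
The chain rule and a change of variables give
\[
\int|\nabla W|^2\le\bigl(1+C/R'^2\bigr)\int_{\R^3}|\nabla w|^2\int\ell,
\]
so \eqref{eq:gap} follows from \eqref{eq:gap3}. The map is bounded and is
locally Lipschitz outside a compact set of dimension $d-3$. Hence it
belongs to $H^1_\loc$.

For the remaining assertions we may take $\ell=1$. The planes avoid the
four singular points, and we count the preimages of $-e_1$, which are the
solutions of $z^2=\sigma(t)$. In (i) there are two, with multiplicity, and
the map is holomorphic near them. In (ii) there is one, given by $x_2=0$
and $\sigma(t)=-x_1^2$. It is nondegenerate because
$x_1\sigma'(t)\ne0$. In (iii) the line is mapped into the equator, and
it crosses $-e_1$ once, transversally, when $\sigma(t)=x_2^2$.
\end{proof}

\subsection{The admissible class and its action}

For $0<\lambda\le1$, put $W_\lambda(x)=W(x/\lambda)$ and
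$\kappa=\lambda^{d-2}$. Then
\begin{equation}\label{eq:scaling}
E(W_\lambda)=\frac\kappa2\int\bigl(|\nabla W|^2+\lambda^2W_3^2\bigr)\le\kappa E(W).
\end{equation}
Let $\mathcal A_\lambda$ be the set of pairs $(u,p)$ obtained from
$(W_\lambda,0)$ by finitely many steps
\[
(u,p)\longmapsto\bigl(u^\psi,\ p+a(u,\psi)\bigr),
\qquad\psi\in C_c^\infty(\R^d;\R^3)\text{ symmetric}.
\]
We define
\[
J(u,p)=E(u)-c\int_{\R^{d-1}}p\dd x' .
\]
Each step changes $J$ by $D(u,\psi)$. At small scales the area term can
be absorbed by the energy that lies near the equator.

\begin{lemma}[Lower bounds for the action]\label{lem:action}
Let $0<\eta\le h_0$ and $M>0$. There is $C_1$, independent of $\lambda$,
such that every $(u,p)\in\mathcal A_\lambda$ with $E(u)\le M\kappa$
satisfies
\[
J(u,p)\ge\max\Bigl\{\gamma E(u),\ \frac12\int_{\{|u_3|>\eta\}}|\nabla u|^2\Bigr\}
-C_1\kappa^{d/(d-1)} .
\]
\end{lemma}

\begin{proof}
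The function $p$ has compact support, and \eqref{eq:a} gives
$\partial_jp=\int(F_{1j}(u)-F_{1j}(W_\lambda))\dd x_1$. By \eqref{eq:F},
\eqref{eq:scaling} and Sobolev's inequality in $\R^{d-1}$,
\[
\|p\|_{(d-1)/(d-2)}\le C\|\nabla p\|_1\le C\kappa .
\]
Let $Z$ be the set of $x'$ such that $|p(x')|>\pi$, or
$\En(u(\cdot,x'))>\eta^2$, or the line $\R\times\{x'\}$ meets
$\supp(W_\lambda-e_1)$. Chebyshev's inequality gives $|Z|\le C\kappa$, and
H\"older's inequality then gives $\int_Z|p|\le C\kappa^{d/(d-1)}$.

For $x'\notin Z$, the successive rotations form a path from the constant
loop to $q=u(\cdot,x')$. Since
$v\cdot(\partial_1v\times(\psi\times v))=-\psi\cdot\partial_1v$ for
sphere-valued $v$, its area is $p(x')$. By Lemma~\ref{lem:loop},
$|q_3|\le\eta$, and the integer $k$ vanishes because $|p(x')|\le\pi$ and
$\int|h\theta'|<1$. So $c|p(x')|\le(1-\gamma)\En(q)$. Therefore
\[
J(u,p)\ge E(u)-(1-\gamma)\int_{\R^{d-1}\setminus Z}\En(u(\cdot,x'))\dd x'-C\kappa^{d/(d-1)} .
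\]
The last integral is at most the energy of $u$ in $\{|u_3|\le\eta\}$,
which proves both bounds.
\end{proof}

\subsection{The cost of collapse}

The degrees and winding numbers in Proposition~\ref{prop:comparison} are
invariant under symmetric rotations. If a sequence collapses to $e_1$,
the winding in (iii) must be undone in a thin layer about the mirror. Its
cost is then added to the cost of the degree in (ii).

\begin{lemma}[Energy of a collapsing sequence]\label{lem:collapse}
Fix $\lambda$ and $0<\eta\le h_0$. Let $(u_n,p_n)\in\mathcal A_\lambda$
have bounded energy, and suppose that the measure of
$Y_n=\{|u_n-e_1|>\eta/2\}$ tends to zero. Then, with
$\Omega_n=\{|(u_n)_3|>\eta\}$,
\[
\liminf_n\frac12\int_{\Omega_n}|\nabla u_n|^2\ge(1-\eta)\Gamma\kappa .
\]
\end{lemma}

\begin{proof}
By scaling we may assume that $\lambda=1$. Write $F_{ij}=F_{ij}(u_n)$ and
fix $\delta>0$. Each of the caps $\{\xi\in\Sph:\pm\xi_3>\eta\}$ has area
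$2\pi(1-\eta)$. The degree formula on the planes (i) and (ii) gives
\begin{align}
\int_{\Omega_n}|F_{12}|&\ge16\pi(1-\eta)\,b\int\ell,\label{eq:c1}\\
\int_{\Omega_n\cap\{|x_1|>\delta\}}|F_{23}|&\ge8\pi(1-\eta)\int(\ell-\delta)^+.\label{eq:c2}
\end{align}

Call a plane of type (iii) \emph{exceptional} if each of its lines
$x_1=s$, $0<s<\delta$, contains a point with $|u_n-e_1|>\eta$. On each
such line $\int\mathbf 1_{Y_n}|\partial_3u_n|\dd x_3\ge\eta/2$. The
parameters $(x_2,x'')$ of exceptional planes therefore have measure at
most $2|Y_n|^{1/2}\|\nabla u_n\|_2/(\delta\eta)$, which tends to zero.

In any other plane of type (iii), there is $s\in(0,\delta)$ such that
$|u_n-e_1|\le\eta$ on the line $x_1=s$. The strip $0\le x_1\le s$ is a
homotopy from a loop winding once around the equator to a loop in
$\{|\xi-e_1|\le\eta\}$. No such homotopy exists in the sphere with one
point removed from each cap. So the image of the strip contains one of
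the caps, and by symmetry the image of the mirror strip contains the
other. The area formula gives
\begin{equation}\label{eq:c3}
\int_{\Omega_n\cap\{|x_1|<\delta\}}|F_{13}|\ge8\pi(1-\eta)\int\ell-o(1).
\end{equation}

Finally, \eqref{eq:F} and the Cauchy--Schwarz inequality give the
pointwise bound
\[
\tfrac12\sqrt{b^2+1}\,|\nabla u_n|^2
\ge b|F_{12}|+|F_{23}|\mathbf 1_{\{|x_1|>\delta\}}+|F_{13}|\mathbf 1_{\{|x_1|<\delta\}} .
\]
Integrate it over $\Omega_n$ and use \eqref{eq:c1}--\eqref{eq:c3}. As
$n\to\infty$ and then $\delta\to0$, the resulting lower bound tends to
$16\pi(1-\eta)(b^2+1)\int\ell$. This proves the lemma.
\end{proof}

\subsection{Conclusion of the higher-dimensional proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $d\ge3$]
By \eqref{eq:gap}, we can fix $\eta\in(0,h_0]$ with
$\frac12\int|\nabla W|^2<(1-\eta)\Gamma$. Put $M=4E(W)/\gamma$ and take
$C_1$ from Lemma~\ref{lem:action}. By \eqref{eq:scaling}, every
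sufficiently small $\lambda$ satisfies
\[
E(W_\lambda)+C_1\kappa^{d/(d-1)}<\kappa\min\{2E(W),\ (1-\eta)\Gamma\}.
\]
Fix such a $\lambda$, and let $(u_n,p_n)$ be a minimising sequence for $J$
on $\{(u,p)\in\mathcal A_\lambda:E(u)\le M\kappa\}$. The infimum is finite
by Lemma~\ref{lem:action}, and it is at most
$J(W_\lambda,0)=E(W_\lambda)$. The same lemma then shows that
$E(u_n)\le M\kappa/2$ for large $n$, and that the conclusion of
Lemma~\ref{lem:collapse} fails. Along a subsequence, the measure of
$\{|u_n-e_1|>\eta/2\}$ is therefore bounded below.

We locate a nontrivial limit by the usual argument of Lions~\cite{Li}.
By Sobolev's inequality, $u_n-e_1$ is bounded in $L^{2d/(d-2)}$. Hence
$f_n=(|u_n-e_1|-\eta/4)^+$ is bounded in $H^1(\R^d)$. Summing the
Gagliardo--Nirenberg inequality over unit cubes gives
\[
\int f_n^{2+4/d}\le C\|f_n\|_{H^1}^2\sup_{y\in\R^d}\|f_n\|_{L^2(y+[0,1]^d)}^{4/d},
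\]
and the left side is bounded below. So there are points $y_n$ such that a
subsequence of $u_n(\cdot+y_n)$ converges weakly in $H^1_\loc$ to a
sphere-valued map $u\not\equiv e_1$. This map has $E(u)\le M\kappa/2$. It
is nonconstant because $u-e_1\in L^{2d/(d-2)}$.

Let $\psi\in C_c^\infty(\R^d;\R^3)$, and put $\psi_n=\psi(\cdot-y_n)$ and
$\phi_n=\psi_n+\psi_n^*$. The fields $\phi_n$ are symmetric, bounded in
$C^1$, and have supports of bounded measure. By
Lemma~\ref{lem:rotation}(ii), $E(u_n^{s\phi_n})\le M\kappa$ for small
$|s|$, uniformly in large $n$. Minimality gives
$\liminf_nD(u_n,s\phi_n)\ge0$. By \eqref{eq:mirror} and
Lemma~\ref{lem:rotation}(i),
$\Res_{u_n}(\phi_n)=2\Res_{u_n}(\psi_n)\to2\Res_u(\psi)$. Hence
$2s\Res_u(\psi)+Cs^2\ge0$ for all small $|s|$, and $\Res_u(\psi)=0$. By
Lemma~\ref{lem:rotation}(iii), $u$ solves \eqref{eq:main}. Its energy is
at most $M\lambda^{d-2}/2$, and $\lambda$ can be taken arbitrarily small.
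\end{proof}

\providecommand{\needspace}[1]{}

\end{document}
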